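\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KL}{\mathcal{K}}

\title{When Does a Spatial Random Effect Reduce Confounding Bias?\\
A Proof of the Scale Principle for Arbitrary Locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For more than fifteen years, the main guidance on spatial confounding has been a principle found by simulation. It says that a spatial random effect reduces the bias of a regression coefficient when the unconfounded part of the covariate varies on a finer scale than the confounder, and increases the bias in the opposite case. In this paper, we prove the principle in the two-scale model in which it was proposed, at arbitrary locations and with estimated covariance parameters. For two distinct Mat\'ern components, the coefficient targeted by the fitted spatial linear mixed model is less biased than the least squares target at every set of locations if and only if the unconfounded component is no smoother, and decays no more slowly, than the confounded one. We then give a finite-sample version for the maximum likelihood, restricted maximum likelihood and Bayesian estimates themselves. In an expanding domain, the spatial estimate is closer to the truth than the non-spatial estimate with probability exponentially close to one, and it is farther when the two scales are exchanged. The proofs rest on a trace identity for Hadamard products, which takes the place of Fourier analysis at irregular locations.
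\end{abstract}

\section{Introduction}

Regression with a spatial random effect is the default analysis of spatially referenced data, partly in the hope that the random effect will absorb unmeasured confounders. Adding the random effect often changes the coefficient of interest. \citet{Clayton} read this change as a correction, while \citet{Reich} and \citet{Hodges} read it as a distortion. The literature on spatial confounding grew out of the resulting question: when the spatial and non-spatial estimates differ, which is closer to the truth?

The most influential answer is due to \citet{Paciorek}. He split the covariate into a confounded and an unconfounded component, with spatial ranges $\theta_c$ and $\theta_u$. He found that the spatial model reduced bias when $\theta_u<\theta_c$ and increased it when $\theta_u>\theta_c$. We call this the \emph{scale principle}. Its evidence was a Monte Carlo study with 100 locations. \citet{KB} repeated the calculation for rougher fields and questioned whether the principle survives a change of smoothness. They also stressed that the calculation treats the covariance as known, whereas an analyst estimates it under a misspecified model. The variability of the estimates was left as a problem for future work.

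The usual explanation of the principle is that a spatial model downweights low frequencies. This explanation can be made into a proof when all the covariance matrices share their eigenvectors, as for a grid on a torus. At irregular locations they do not, and a spatial model with a badly chosen covariance can move the coefficient the wrong way (Remark~\ref{rmk:rhombus}).

In this paper, we
\begin{enumerate}
\item define what it means for one covariance to be finer than another at arbitrary locations, and prove a trace identity that replaces the frequency argument;
\item prove the scale principle for the target of the fitted spatial model at every finite set of locations, and determine exactly the pairs of Mat\'ern covariances for which it holds; and
\item show, with finite-sample probability bounds, that the likelihood-based estimates follow the same principle, so that the comparison accounts for their variability as well as their bias.
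\end{enumerate}

Section~\ref{sec:background} gives the set-up and reviews earlier work. Section~\ref{sec:scales} develops the comparison of scales, and Section~\ref{sec:bias} contains the main results. Section~\ref{sec:designs} applies them to geostatistical and areal designs. Section~\ref{sec:discussion} discusses their consequences and limits. Proofs are in the appendix.

\section{Background}\label{sec:background}

\subsection{Analytical Set-Up}

We follow \citet{KB} in separating the model that generates the data from the models used to analyze them. A covariate $X$ and a response $Y$ are observed at $n\ge2$ distinct locations $s_1,\dots,s_n\in\mathbb R^d$, which we call the design. Let $F$ be a fixed $n\times q$ matrix of full column rank holding any other regressors. An intercept alone gives $q=1$, and known means give $q=0$. The generating model is that of \citet{Paciorek}:
\begin{equation}\label{eq:gen}
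\textbf{Generating Model:}\qquad
\begin{aligned}
X&=F\gamma_x+X_c+X_u,\\
Y&=F\gamma_y+\beta_xX+\beta_zZ+h+\epsilon .
\end{aligned}
\end{equation}
The vectors $X_c,Z,X_u,h,\epsilon$ are unobserved and jointly Gaussian with mean zero. Their covariances are $\sigma_c^2C_c$, $\sigma_z^2C_c$, $\sigma_u^2C_u$, $\sigma_h^2C_u$ and $\sigma^2I$. They are independent except that $\Cov(X_c,Z)=\rho\sigma_c\sigma_zC_c$. The matrices $C_c$ and $C_u$ are positive definite with trace $n$, and for geostatistical data they are correlation matrices. We allow $\sigma_h^2=0$, and the other variances are positive. Put
\[
b_0=\beta_z\rho\,\frac{\sigma_z}{\sigma_c},\qquad p_c=\frac{\sigma_c^2}{\sigma_c^2+\sigma_u^2},
\]
and assume $b_0\ne0$, so that confounding is present. We write any slope as $\beta_x+b_0c$ and call $c$ its \emph{bias factor}.

Our leading example is the Mat\'ern correlation at distance $r$,
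\[
C_{\nu,\kappa}(r)=\frac{2^{1-\nu}}{\Gamma(\nu)}(\kappa r)^\nu K_\nu(\kappa r),
\]
with smoothness $\nu>0$ and decay rate $\kappa>0$. The range used in the two papers above is $\theta=2\sqrt\nu/\kappa$.

It is convenient to treat the two components symmetrically. Label one of $C_c,C_u$ as $A$ and the other as $B$. We think of $A$ as coarse and $B$ as fine. Let $X_A$ and $X_B$ be the matching components of $X$, with covariances $aA$ and $bB$. Since $\beta_zZ-b_0X_c$ is independent of $X$, model \eqref{eq:gen} can be written as
\begin{equation}\label{eq:two}
Y=F\gamma+\beta_AX_A+\beta_BX_B+U_A+U_B+\epsilon .
\end{equation}
Here $X_A,X_B,U_A,U_B,\epsilon$ are independent, and $U_A$ and $U_B$ have covariances $\psi_AA$ and $\psi_BB$ with $\psi_A,\psi_B\ge0$. The confounded component has slope $\beta_x+b_0$ and the other has slope $\beta_x$. Put
\[
\Delta=\beta_A-\beta_B,\qquad p=\frac a{a+b},\qquad \mu=\frac{ab}{a+b},\qquad V=aA+bB .
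\]
Any slope equals $w\beta_A+(1-w)\beta_B$ for a unique $w$, its \emph{weight} on the coarse scale. The translation is
\begin{equation}\label{eq:translate}
c=w,\ \ p_c=p\quad\text{if }B=C_u,\qquad\qquad c=1-w,\ \ p_c=1-p\quad\text{if }B=C_c .
\end{equation}
Both halves of the scale principle therefore say the same thing: the spatial model has $w<p$.

\subsection{Spatial Models}

We compare two analysis models:
\begin{align*}
\textbf{Non-Spatial Analysis Model:}&\qquad Y\mid X\sim N(F\gamma+\beta X,\ \tau^2I),\\
\textbf{Spatial Analysis Model:}&\qquad Y\mid X\sim N(F\gamma+\beta X,\ \Sigma),\quad \Sigma\in\M .
\end{align*}
Here $\M$ is a compact set of positive definite matrices, typically of the form $\tau^2I+\lambda C_{\nu,\kappa}$. Neither model is correct under \eqref{eq:gen}. For a given $\Sigma$, the generalized least squares (GLS) estimate is
\[
\hat\beta(\Sigma)=\frac{X^TW_\Sigma Y}{X^TW_\Sigma X},\qquad
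W_\Sigma=\Sigma^{-1}-\Sigma^{-1}F(F^T\Sigma^{-1}F)^{-1}F^T\Sigma^{-1},
\]
and we write $\hat w(\Sigma)$ for its weight. The non-spatial estimate is $\hat\beta^{NS}=\hat\beta(I)$. Maximum likelihood (ML) chooses $\Sigma$ to minimize
\[
\ell(\Sigma)=\log\det\Sigma+\min_\beta\,(Y-\beta X)^TW_\Sigma(Y-\beta X).
\]
Restricted maximum likelihood (REML) minimizes $\ell_R(\Sigma)=\ell(\Sigma)+\log\det(X_*^T\Sigma^{-1}X_*)$, where $X_*=[F\ X]$. With a flat prior on $(\gamma,\beta)$, the posterior mean of $\beta$ is the average of $\hat\beta(\Sigma)$ under the prior on $\M$ reweighted by $e^{-\ell_R(\Sigma)/2}$.

\subsection{Spatial Confounding and Scale}

Earlier results on the scale principle are of three kinds. The first gives exact expressions for the bias, whose behavior is then studied mainly numerically \citep{Paciorek,Page,KB,Narcisi,Dupont}. The second works frequency by frequency. \citet{Guan} describe confounding through the coherence of the covariate and the confounder. \citet{Huang} studies models whose covariances are all functions of one operator and finds the infill limits of GLS, including cases where it is more biased than least squares.

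The third kind asks whether the bias vanishes under infill sampling. \citet{Gilbert} prove that GLS with a fixed working covariance is consistent when the covariate has a white noise component. \citet{DS} give smoothness conditions under which the slope can or cannot be estimated consistently; see also \citet{BW}. The sufficient conditions of \citet{Gilbert} and \citet{DS} fail when the two components are equally smooth, which is the case in which the principle was proposed.

To our knowledge, no earlier result determines the direction of the change in bias at general locations, with either known or estimated covariance parameters.

\section{Comparing Spatial Scales}\label{sec:scales}

\subsection{An Ordering of Correlations}

Let $\circ$ denote the entrywise (Hadamard) product. A correlation matrix is a positive semidefinite matrix with unit diagonal.

\begin{definition}\label{def:finer}
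A correlation matrix $B$ is \emph{finer} than a correlation matrix $A$ if $B=A\circ D\circ D$ for some correlation matrix $D$.
\end{definition}

In words, multiplying a field with correlation $A$ by two independent copies of another field produces correlation $B$. The definition does not refer to eigenvectors. Within the Mat\'ern class it agrees with intuition.

\begin{lemma}\label{lem:matern}
Let $A$ and $B$ be Mat\'ern with $\nu_B\le\nu_A$ and $\kappa_B\ge\kappa_A$. Then $B$ is finer than $A$ at every design in every dimension. If the two parameter pairs differ, then $0<B_{ij}<A_{ij}$ for all $i\ne j$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:matern}.
\end{proof}

For equal smoothness, this is a restatement of the self-decomposability of the Student distribution \citep{Halgreen}. The general case follows from a formula of \citet{Grosswald} and \citet{Ismail}.

\subsection{The Gain from Spatial Weighting}

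The comparison of the two analysis models will depend on the quantity
\[
G(\tau^2,\lambda)=\tr\{(\tau^2I+\lambda B)^{-1}(B-A)\},\qquad \tau^2,\lambda>0,
\]
which we call the \emph{gain}. Least squares sees the two components equally, since $\tr(B-A)=0$. The gain measures how much more of the fine component than of the coarse one survives spatial weighting. Its sign is not evident, because $B-A$ is indefinite and need not commute with $B$. The following identity determines it.

\begin{lemma}\label{lem:trace}
Let $S$ be positive definite and let $D$ be a correlation matrix. Put $M=S\circ D$ and $T=S\circ D\circ D$, and let $\Xi$ be the diagonal matrix whose diagonal is a $N(0,D)$ vector. Then
\begin{equation}\label{eq:identity}
n-\tr(T^{-1}S)=\E\,\big\|S^{1/2}T^{-1}(\Xi M-T\Xi)M^{-1/2}\big\|_F^2 .
\end{equation}
Consequently, if $B$ is finer than $A$, then
\begin{equation}\label{eq:gain}
G(\tau^2,\lambda)\ \ge\ \frac{\tau^2\lambda}{(\tau^2+\lambda\|A\|)^3}\sum_{i\ne j}B_{ij}(A_{ij}-B_{ij})\ \ge\ 0 .
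\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:trace}.
\end{proof}

The inequality $\tr(T^{-1}S)\le n$ has a commutative analogue in the maximum diversity theorem of \citet{LM}, and the sum of squares in \eqref{eq:identity} was suggested by the operator Schwarz inequality of \citet{LR}. We have not found the inequality among the known ones for Hadamard products \citep[e.g.,][]{Styan,Ando}.

The bound \eqref{eq:gain} is weak for dense designs, where $\|A\|$ is large. The next lemma covers that case. Let $n_0$ be the number of cubes of the unit lattice that contain a location.

\begin{lemma}\label{lem:dense}
Let $A$ and $B$ be Mat\'ern, with either $\nu_B<\nu_A$, or $\nu_B=\nu_A$ and $\kappa_B>\kappa_A$. There are constants $\delta_0,k_0>0$, depending only on $d$ and the Mat\'ern parameters, such that for every design and all $\tau^2,\lambda>0$,
\[
\lambda G(\tau^2,\lambda)\ge\delta_0\tr\{\lambda B(\tau^2I+\lambda B)^{-1}\}-k_0n_0 .
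\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dense}.
\end{proof}

The trace on the right is the effective degrees of freedom of the kriging smoother.

\section{Bias of the Spatial Analysis Model}\label{sec:bias}

\subsection{Bias from a Data Generation Perspective}

We begin with the quantity examined by \citet{Paciorek} and \citet{KB}: the expected bias factor of GLS with a known covariance, compared with the benchmark $p_c$. Their choice of covariance is $\Sigma=\sigma^2I+\beta_z^2\sigma_z^2C_c$.

\begin{thm}\label{thm:known}
Let $\Sigma=\tau^2I+\lambda_AA+\lambda_BB$ be fixed, with $\tau^2>0$ and $\lambda_A,\lambda_B\ge0$. Suppose that $A\ne B$, $n\ge q+2$, and
\begin{equation}\label{eq:qcond}
\lambda G(\tau^2,\lambda)\ge q\qquad\text{for all }\lambda>\lambda_A+\lambda_B .
\end{equation}
Then $0<\E\,\hat w(\Sigma)<p$. In particular, suppose that $q=0$ and that $C_c$ and $C_u$ are Mat\'ern with any common smoothness. Then at every design, the expected bias factor minus $p_c$ has the same sign as $\theta_u-\theta_c$.
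\end{thm}
\begin{proof}
See Appendix~\ref{app:known}.
\end{proof}

Each estimated mean parameter thus costs at most one unit of $\lambda G$. By Lemma~\ref{lem:dense}, condition \eqref{eq:qcond} holds for an ordered Mat\'ern pair once the effective degrees of freedom at $\lambda=\lambda_A+\lambda_B$ exceed $(q+k_0n_0)/\delta_0$.

Theorem~\ref{thm:known} shares two limitations with the numerical studies. The covariance is not estimated, and $p_c$ is only an approximation to the mean bias factor of least squares. The next two subsections remove these limitations.

\subsection{Bias from an Analysis Model Perspective}

The \emph{target} of an analysis model is the parameter value that maximizes its expected log-likelihood under \eqref{eq:gen}. It is what ML would estimate from independent replications of the same design \citep{White}. Define
\[
\lambda_*=\psi_A+\psi_B+\Delta^2\mu=\beta_z^2\sigma_z^2(1-\rho^2p_c)+\sigma_h^2,\qquad
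S_*=\sigma^2I+\lambda_*B,\qquad G=G(\sigma^2,\lambda_*).
\]
The number $\lambda_*$ is the spatial variance that least squares leaves in the residuals. The matrix $S_*$ places all of this variance at the fine scale.

\begin{thm}\label{thm:target}
At every design and for every $F$, the target of the non-spatial model has weight exactly $p$. Suppose that $G\ge0$, and let $\M$ be any spatial analysis model that contains $S_*$. Then every target $(w^\circ,\Sigma^\circ)$ of $\M$ satisfies
\[
0<w^\circ\le p-\frac{\mu(1-p)\,G}{\tr\{(\Sigma^\circ)^{-1}V\}} .
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:target}.
\end{proof}

The fitted model moves the slope from its least squares value toward the fine-scale slope, and never past it. We do not need to know where $\Sigma^\circ$ lies in $\M$. The proof shows that a covariance which moves the slope the wrong way has a lower expected likelihood than $S_*$. Only second moments are used, so the data need not be Gaussian.

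For Mat\'ern fields we obtain a complete classification.

\begin{thm}\label{thm:matern}
Let $C_c$ and $C_u$ be Mat\'ern with $(\nu_c,\kappa_c)\ne(\nu_u,\kappa_u)$. Suppose that $\M$ contains $\sigma^2I+\lambda_*C_c$ and $\sigma^2I+\lambda_*C_u$, and let $c^\circ$ be the bias factor of any target of $\M$. The non-spatial target has bias factor $p_c$, and exactly one of the following cases applies.
\begin{enumerate}
\item[(a)] If $\nu_u\le\nu_c$ and $\kappa_u\ge\kappa_c$, then $0<c^\circ<p_c$ at every design.
\item[(b)] If $\nu_u\ge\nu_c$ and $\kappa_u\le\kappa_c$, then $p_c<c^\circ<1$ at every design.
\item[(c)] Otherwise, $c^\circ<p_c$ at some designs and $c^\circ>p_c$ at others.
\end{enumerate}
In particular, for any common smoothness, the spatial model reduces the bias if and only if $\theta_u<\theta_c$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:class}.
\end{proof}

A common smoothness can therefore affect the size of the change in bias, but not its direction.

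\begin{rmk}
Theorem~\ref{thm:target} reaches beyond the Mat\'ern class. Powered exponential correlations with a common exponent are ordered by their ranges in the sense of Definition~\ref{def:finer}. The gain is linear in $A$, so the coarse component may be any mixture of correlations than which $B$ is finer.
\end{rmk}

\begin{rmk}
If the unconfounded component is white noise, then $B=I$ and $G=0$ for every $A$. Hence any spatial model that contains the non-spatial covariance $(\sigma^2+\lambda_*)I$ has a target at most as biased as that of least squares. This holds however badly the model describes the confounder.
\end{rmk}

\begin{rmk}\label{rmk:rhombus}
The assumption $S_*\in\M$ cannot simply be dropped. At the four corners of a rhombus, there are an ordered Mat\'ern pair and a fixed Mat\'ern working covariance whose target has $w>p$ (Appendix~\ref{app:rhombus}). At irregular locations, spatial weighting alone does not favor the fine scale.
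\end{rmk}

\subsection{Error of the Estimates}

We now pass from targets to estimates computed from one data set. Assume $G>0$, and put
\[
m=\tr(S_*^{-1}B),\qquad g=G/m\in(0,1],\qquad \Lambda=\max(\|A\|,\|B\|).
\]
Thus $\lambda_*m$ is the effective degrees of freedom, $g$ is the relative gain, and $n/\Lambda$ is an effective sample size for least squares. We need two regularity conditions, which we verify for Mat\'ern models in Section~\ref{sec:designs}.
\begin{enumerate}
\item[(C1)] For some $L\ge1$, we have $A\preceq LS_*$ and $L^{-1}S_*\preceq\Sigma\preceq LS_*$ for all $\Sigma\in\M$.
\item[(C2)] $\M$ is a union of $N$ cells, with $\Sigma\preceq(1+1/n)\Sigma'$ whenever $\Sigma$ and $\Sigma'$ lie in the same cell. For the Bayesian fit, a cell containing $S_*$ has prior probability at least $N^{-2}$.
\end{enumerate}

\begin{thm}\label{thm:est}
Suppose that $S_*\in\M$, $G>0$, and (C1) and (C2) hold. Let $\hat w^S$ be the weight of the ML, REML or posterior mean estimate, and let $\hat w^{NS}=\hat w(I)$. There are constants $\delta,\delta_1>0$, depending only on $L,a,b,\Delta,\psi_A,\psi_B$ and $\sigma^2$, with the following properties.
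\begin{enumerate}
\item[(a)] If $\delta g^2m\ge1+q+\log N$, then
\[
\Pr\big(|\hat w^S|\le p-\delta_1g\big)\ge1-e^{-\delta g^2m}.
\]
\item[(b)] If in addition $\delta g^2n/\Lambda\ge1+q$, then
\[
\Pr\big(|\hat w^S|<\hat w^{NS}<1\big)\ge1-e^{-\delta g^2m}-4e^{-\delta g^2n/\Lambda}.
\]
\end{enumerate}
On the event in (b), the spatial estimate is strictly closer to $\beta_x$ than the non-spatial estimate if $B=C_u$, and strictly farther from $\beta_x$ if $B=C_c$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

The theorem compares realized errors, so it accounts for any variance inflation caused by the random effect. It also shows that the three methods of fitting agree on the direction.

\section{Sampling Designs}\label{sec:designs}

\subsection{Geostatistical Data Setting}

Let $A$ and $B$ be distinct Mat\'ern correlations ordered as in Lemma~\ref{lem:matern}. Let $\M$ consist of the matrices $\tau^2I+\lambda C_{\nu,\kappa}$ whose parameters lie in a fixed compact box in $(0,\infty)^4$ containing $(\sigma^2,\lambda_*,\nu_B,\kappa_B)$. For the Bayesian fit, let the prior density of the free parameters be bounded away from zero. We consider sequences of designs with $n\to\infty$ and fixed $q$, of two types.
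\begin{description}
\item[Expanding designs.] Each unit cube contains a bounded number of locations. A fixed positive fraction of the locations have another location at a distance in a fixed interval $[r_0,r_1]\subset(0,\infty)$.
\item[Dense designs.] We have $m/(n_0+\log n)\to\infty$, in a region that may be fixed or growing. The smoothness in $\M$ is held at $\nu_B$.
\end{description}
Neither type requires a lattice or a model for the locations.

\begin{cor}\label{cor:designs}
For either type of design there is a $\delta_2>0$ such that $\Pr(|\hat w^S|\le p-\delta_2)\to1$. If also $\|A\|/n\to0$, then the ML, REML and posterior mean estimates $\hat\beta^S$ satisfy
\[
\Pr\big(|\hat\beta^S-\beta_x|<|\hat\beta^{NS}-\beta_x|\big)\longrightarrow
\begin{cases}1&\text{if the unconfounded component is the finer one,}\\
0&\text{if the confounded component is the finer one.}\end{cases}
\]
For expanding designs, $\|A\|/n\to0$ holds automatically and the convergence is exponentially fast in $n$.
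\end{cor}
\begin{proof}
See Appendix~\ref{app:designs}.
\end{proof}

\subsection{Areal Data Setting}

Let $Q$ be the Laplacian of a graph with at least one edge. Let $A$ and $B$ be the conditional autoregressive covariances $(Q+\kappa_A^2I)^{-1}$ and $(Q+\kappa_B^2I)^{-1}$, each scaled to have trace $n$, with $0<\kappa_A<\kappa_B$. These matrices commute, so the familiar frequency argument gives the sign of the gain.

Order the eigenvectors of $Q$ by increasing eigenvalue. The eigenvalues of $B-A$ then sum to zero and change sign once, from negative to positive. The eigenvalues of $(\tau^2I+\lambda B)^{-1}$ increase strictly with those of $Q$. Hence $G(\tau^2,\lambda)>0$. By Theorem~\ref{thm:target}, the scale principle holds for the target of the fitted model on every such graph, provided that $S_*\in\M$.

\section{Discussion}\label{sec:discussion}

We have shown that the scale principle is a theorem in the model in which it was proposed. The direction of the change in bias is the same for all designs, all dimensions and all values of a common smoothness. It also survives the estimation of the covariance parameters. In this model the data generation and analysis model perspectives of \citet{KB} agree, because the likelihood selects a covariance that favors the fine scale.

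Two points follow for practice.
\begin{enumerate}
\item Choosing between the two analyses amounts to deciding which scale is confounded. The data cannot make this decision, since \eqref{eq:two} is compatible with either answer. If the confounder is believed to be the coarser component, the spatial model is preferable to least squares. It is then also preferable to restricted spatial regression, which has the same point estimate as least squares \citep{KC}.
\item Under that belief, the spatial target is an incomplete correction. The true coefficient lies beyond it, on the side away from the non-spatial target.
\end{enumerate}

Our results have limits. They concern two scales, apart from mixtures within the coarse one, and do not cover variation in the response at a third, unrelated scale. They do not cover splines tuned by cross-validation or adjusted methods such as Spatial+. For the exact mean in Theorem~\ref{thm:known}, we do not know whether \eqref{eq:qcond} can be dropped when an intercept is estimated. Finally, $\|A\|/n$ does not tend to zero in a fixed region. There we compare the spatial estimate with the non-spatial target, and make no claim about the realized non-spatial estimate.

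\appendix

\section{Notation and Standard Facts}\label{app:notation}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\preceq$ for the positive semidefinite order, and $x_+=\max(x,0)$. The symbol $\lesssim$ means inequality up to a constant, and $\asymp$ means that this holds in both directions.

\paragraph{Projected precision.} We have $u^TW_\Sigma u=\min_\gamma(u-F\gamma)^T\Sigma^{-1}(u-F\gamma)$. Also $W_\Sigma=P(P^T\Sigma P)^{-1}P^T$, where the columns of $P$ are an orthonormal basis of the orthogonal complement of the columns of $F$. The matrix $\Sigma^{1/2}(\Sigma^{-1}-W_\Sigma)\Sigma^{1/2}$ is an orthogonal projection of rank $q$.

\paragraph{Spectral densities.} A Mat\'ern correlation matrix $C$ satisfies $u^TCu=\int|\hat u|^2f_{\nu,\kappa}$, where
\begin{equation}\label{eq:spec}
\hat u(\omega)=\sum_ju_je^{\mathrm i\,\omega^Ts_j},\qquad
f_{\nu,\kappa}(\omega)=\frac{\Gamma(\nu+d/2)\,\kappa^{2\nu}}{\Gamma(\nu)\pi^{d/2}}\,(\kappa^2+|\omega|^2)^{-\nu-d/2}.
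\end{equation}

\paragraph{Quadratic forms.} If $\xi\sim N(0,I)$ and $H$ is a square matrix, then for every $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:HW}
|\xi^TH\xi-\tr H|\lesssim\|H\|_F\sqrt x+\|H\|x ,
\end{equation}
with an absolute constant. This is the Hanson--Wright inequality \citep{RV}.

\section{Proofs and Derivations}

\subsection{Proof of Lemma~\ref{lem:matern}}\label{app:matern}

Let $\Psi_\nu=J_\nu^2+Y_\nu^2$, where $J_\nu$ and $Y_\nu$ are the Bessel functions of the first and second kinds. For $\nu,r,t>0$,
\[
\frac{K_{\nu-1}(r)}{K_\nu(r)}=\frac4{\pi^2}\int_0^\infty\frac{r\,dt}{t(r^2+t^2)\Psi_\nu(t)},\qquad
\Psi_\nu(t)=\frac8{\pi^2}\int_0^\infty K_0(2t\sinh y)\cosh(2\nu y)\,dy .
\]
The first formula is that of \citet{Grosswald} and \citet{Ismail}. The second is Nicholson's \citep[\S13.73]{Watson}. It shows that $\Psi_\nu(t)$ is strictly decreasing in $t$ and strictly increasing in $\nu$.

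The derivative of $-\log C_{\nu,1}(r)$ is $K_{\nu-1}(r)/K_\nu(r)$. Integrating from $0$ to $\kappa r$ and rescaling $t$ gives
\[
-\log C_{\nu,\kappa}(r)=\frac2{\pi^2}\int_0^\infty\log\Big(1+\frac{r^2}{t^2}\Big)\frac{dt}{t\,\Psi_\nu(\kappa t)} .
\]
Hence $D(r)=\{C_{\nu_B,\kappa_B}(r)/C_{\nu_A,\kappa_A}(r)\}^{1/2}$ satisfies
\[
D(r)=\exp\Big\{-\int_0^\infty\log\Big(1+\frac{r^2}{t^2}\Big)\varphi(t)\,dt\Big\},\qquad
\varphi(t)=\frac1{\pi^2t}\Big\{\frac1{\Psi_{\nu_B}(\kappa_Bt)}-\frac1{\Psi_{\nu_A}(\kappa_At)}\Big\}\ge0 .
\]
For $y>0$, the function $(1+r^2/t^2)^{-y}$ is a gamma mixture of Gaussian correlation functions, so it is a correlation function in every dimension. Products and pointwise limits of correlation matrices are correlation matrices. Approximating the integral by Riemann sums therefore shows that $\{D(|s_i-s_j|)\}_{ij}$ is a correlation matrix. If the parameter pairs differ, then $\varphi>0$ and $0<D(r)<1$ for $r>0$. \qed

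\subsection{Proof of Lemma~\ref{lem:trace}}\label{app:trace}

For any matrix $H$ we have $\E(\Xi H\Xi)=H\circ D$. In particular,
\[
\E(\Xi^2)=I,\qquad \E(\Xi S\Xi)=M,\qquad \E(\Xi M\Xi)=T .
\]
The map $H\mapsto H\circ D$ thus preserves $\preceq$ and fixes $I$. So the eigenvalues of $M$ and $T$ lie between the extreme eigenvalues of $S$.

The matrix inside the norm in \eqref{eq:identity} is $H_1-H_2$, where $H_1=S^{1/2}T^{-1}\Xi M^{1/2}$ and $H_2=S^{1/2}\Xi M^{-1/2}$. We compute
\begin{align*}
\E\|H_1\|_F^2&=\tr\{ST^{-1}\E(\Xi M\Xi)T^{-1}\}=\tr(T^{-1}S),\\
\E\|H_2\|_F^2&=\tr\{M^{-1}\E(\Xi S\Xi)\}=n,\\
\E\tr(H_1H_2^T)&=\tr\{ST^{-1}\E(\Xi^2)\}=\tr(T^{-1}S).
\end{align*}
Expanding the square gives \eqref{eq:identity}.

The $(i,j)$ entry of $\Xi M-T\Xi$ is $M_{ij}(\Xi_{ii}-D_{ij}\Xi_{jj})$. Its mean square is
\[
M_{ij}^2(1-D_{ij}^2)=T_{ij}(S_{ij}-T_{ij})\ge0 .
\]
The right side of \eqref{eq:identity} is therefore at least $\lambda_{\min}(S)\|S\|^{-3}\sum_{ij}T_{ij}(S_{ij}-T_{ij})$. Now take $S=\tau^2I+\lambda A$, so that $T=\tau^2I+\lambda B$. The left side of \eqref{eq:identity} is $\lambda G(\tau^2,\lambda)$, and \eqref{eq:gain} follows. \qed

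\subsection{Proof of Lemma~\ref{lem:dense}}\label{app:dense}

Constants in this proof depend only on $d$ and the Mat\'ern parameters. By \eqref{eq:spec}, the ratio $f_A/f_B$ of the spectral densities is bounded, so $A\preceq k_1B$ for some $k_1$. The ratio also has a limit smaller than one as $|\omega|\to\infty$. Choose $\delta_0>0$ so that this limit is below $1-2\delta_0$, and fix an integer $k\ge\nu_B+d/2$. For some $k_2$,
\[
f_A(\omega)\le(1-2\delta_0)f_B(\omega)+k_2(1+|\omega|^2)^{-k-1}\qquad\text{for all }\omega .
\]
Identify $u\in\mathbb R^n$ with the functional $\phi\mapsto\sum_iu_i\phi(s_i)$, and put $\|u\|_{-j}^2=\int|\hat u|^2(1+|\omega|^2)^{-j}$. This norm is equivalent to the dual norm of the Sobolev space $H^j$. We have
\begin{equation}\label{eq:sob}
u^TAu\le(1-2\delta_0)u^TBu+k_2\|u\|_{-k-1}^2,\qquad \|u\|_{-k}^2\lesssim u^TBu .
\end{equation}

For a mesh size $r\le1$, take a smooth partition of unity $\chi_j(s)=\chi(s/r-j)$, $j\in\mathbb Z^d$, where $\chi_j$ is supported in a cube $Q_j$ of side $2r$. Let $\phi\in H^{k+1}$. By the Bramble--Hilbert lemma \citep[Lemma 4.3.8]{BS}, there are polynomials $P_j$ of degree at most $k$ whose errors in the Sobolev seminorms satisfy
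\[
|\phi-P_j|_{H^l(Q_j)}\lesssim r^{k+1-l}|\phi|_{H^{k+1}(Q_j)},\qquad 0\le l\le k .
\]
The product rule and the bounded overlap of the cubes give $\|\phi-\sum_j\chi_jP_j\|_{H^k}\lesssim r\|\phi\|_{H^{k+1}}$.

Suppose that $u$ annihilates every product of some $\chi_j$ with a polynomial of degree at most $k$. Duality then gives $\|u\|_{-k-1}\lesssim r\|u\|_{-k}$. Fix $r$ so small that \eqref{eq:sob} yields $u^TAu\le(1-\delta_0)u^TBu$ for all such $u$. Only the cubes $Q_j$ that contain a location impose constraints, so these $u$ form a subspace of codimension $O(n_0)$.

Put $T=\tau^2I+\lambda B$. The matrix $\lambda T^{-1/2}\{(1-\delta_0)B-A\}T^{-1/2}$ has $O(n_0)$ negative eigenvalues. Each is at least $-k_1$, because $\lambda A\preceq k_1T$. Its trace is $\lambda G(\tau^2,\lambda)-\delta_0\tr(\lambda BT^{-1})$, which is therefore at least $-k_0n_0$. \qed

\subsection{Proof of Theorem~\ref{thm:known}}\label{app:known}

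For a matrix $H$, write $\tilde H=P^THP$, with $P$ as in Appendix~\ref{app:notation}. Let $x=P^TX\sim N(0,\tilde V)$. The estimate is integrable because $x$ has dimension at least two. Since $\E(P^TX_A\mid x)=a\tilde A\tilde V^{-1}x$, equation \eqref{eq:two} gives
\[
\E\,\hat w(\Sigma)=\E\,\frac{a\,x^T\tilde\Sigma^{-1}\tilde A\tilde V^{-1}x}{x^T\tilde\Sigma^{-1}x}.
\]
The ratio is bounded. As in \citet{Magnus}, we substitute $1/y=\frac12\int_0^\infty e^{-ty/2}dt$ for the reciprocal of its denominator. The factor $e^{-tx^T\tilde\Sigma^{-1}x/2}$ tilts the law of $x$ to a normal law with covariance $(\tilde V^{-1}+t\tilde\Sigma^{-1})^{-1}$, and has mean $\phi(t)=\det(I+t\tilde\Sigma^{-1}\tilde V)^{-1/2}$. Moreover,
\[
\tilde V^{-1}(\tilde V^{-1}+t\tilde\Sigma^{-1})^{-1}\tilde\Sigma^{-1}=(\tilde\Sigma+t\tilde V)^{-1}.
\]
Hence
\[
\E\,\hat w(\Sigma)=\frac a2\int_0^\infty\phi(t)\tr(W_{\Sigma+tV}A)\,dt>0 .
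\]
The same formula with $(b,B)$ in place of $(a,A)$ gives $1-\E\,\hat w(\Sigma)$. Combining the two,
\begin{equation}\label{eq:integral}
p-\E\,\hat w(\Sigma)=\frac\mu2\int_0^\infty\phi(t)\tr\{W_{\Sigma+tV}(B-A)\}\,dt .
\end{equation}

Fix $t>0$. Put $\lambda=\lambda_A+\lambda_B+t(a+b)$, $T=\tau^2I+\lambda B$ and $H=B-A$. Then $\Sigma+tV=T-y_0H$, where $y_0=\lambda_A+ta\in(0,\lambda)$. On $[0,\lambda]$ the matrix $T-yH$ is positive definite, and
\[
\frac d{dy}\tr\{(\tilde T-y\tilde H)^{-1}\tilde H\}=\big\|(\tilde T-y\tilde H)^{-1/2}\tilde H(\tilde T-y\tilde H)^{-1/2}\big\|_F^2\ge0 .
\]
Since $T^{-1}-W_T\succeq0$ and $\lambda H\preceq T-\tau^2I$, it follows that
\[
\tr(W_{\Sigma+tV}H)\ge\tr(W_TH)\ge G(\tau^2,\lambda)-\lambda^{-1}\tr\{(T^{-1}-W_T)T\}=G(\tau^2,\lambda)-q/\lambda\ge0 .
\]
The first inequality is strict if $q=0$, because $H\ne0$. The second is strict if $q\ge1$, because $\tau^2>0$. So \eqref{eq:integral} is positive.

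The last assertion follows from Lemmas~\ref{lem:matern} and~\ref{lem:trace} and from \eqref{eq:translate} when $\theta_u\ne\theta_c$. When $\theta_u=\theta_c$, it follows from \eqref{eq:integral}. \qed

\subsection{Proof of Theorem~\ref{thm:target}}\label{app:target}

Put $X_0=X_A+X_B$ and
\[
R=\Delta\{(1-p)X_A-pX_B\}+U_A+U_B+\epsilon .
\]
Up to a vector in the column space of $F$, the residual at weight $w$ is $R-\Delta(w-p)X_0$. Using $\mu=a(1-p)=bp$, we find
\begin{equation}\label{eq:moments}
\Cov(X_0)=V,\qquad\Cov(X_0,R)=-\Delta\mu(B-A),\qquad\Cov(R)=S_*-\alpha(B-A),
\end{equation}
where $\alpha=\psi_A+\Delta^2\mu(1-p)$. For a positive definite $\Sigma$, define
\[
\eta=\tr\{\Sigma^{-1}(B-A)\},\qquad v=\tr(\Sigma^{-1}V),\qquad
\KL=\log\frac{\det\Sigma}{\det S_*}+\tr(\Sigma^{-1}S_*)-n .
\]
Then $\KL\ge0$, with equality only at $\Sigma=S_*$, and at that point $\eta=G$.

The best choice of $\gamma$ makes the mean residual zero. Up to a constant, minus twice the expected log-likelihood is then
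\[
\bar\ell(w,\Sigma)=\log\det\Sigma+\tr(\Sigma^{-1}S_*)-\alpha\eta+2\Delta^2\mu(w-p)\eta+\Delta^2(w-p)^2v .
\]
For fixed $\Sigma$, this is minimized at
\begin{equation}\label{eq:w}
w(\Sigma)=p-\frac{\mu\eta}v=\frac{a\tr(\Sigma^{-1}A)}v>0 .
\end{equation}
If $\Sigma$ is a multiple of $I$, then $\eta=0$ and $w(\Sigma)=p$. This proves the first assertion. In general,
\[
\bar\ell\{w(\Sigma),\Sigma\}-\bar\ell(p,S_*)=\KL+J,\qquad J=\alpha(G-\eta)-\frac{\Delta^2\mu^2\eta^2}v .
\]

Let $\bar\alpha=\psi_A+\Delta^2\mu>0$, so that $\alpha\ge(1-p)\bar\alpha$. We claim that
\begin{equation}\label{eq:J}
J\ge\bar\alpha\{(1-p)G-\eta_+\}.
\end{equation}
The definitions give $-v/a\le\eta\le v/b$. If $\eta\ge0$, then
\[
\alpha\eta+\Delta^2\mu^2\eta^2/v\le(\alpha+\Delta^2\mu p)\eta=\bar\alpha\eta .
\]
If $\eta<0$, then $\Delta^2\mu^2\eta^2/v\le\Delta^2\mu(1-p)|\eta|\le\alpha|\eta|$, so the left side of the last display is at most zero. This proves \eqref{eq:J}.

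At a target we have $\KL+J\le0$, because $S_*\in\M$. By \eqref{eq:J},
\[
\KL+\bar\alpha(1-p)G\le\bar\alpha\eta_+ .
\]
If $\eta>0$, this gives $\eta\ge(1-p)G$. If $\eta\le0$, it forces $\KL=G=0$, so $\Sigma^\circ=S_*$ and $\eta=0$. In both cases $\eta\ge(1-p)G$, and \eqref{eq:w} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:matern}}\label{app:class}

In case (a) take $B=C_u$, and in case (b) take $B=C_c$. Lemmas~\ref{lem:matern} and~\ref{lem:trace} give $G>0$ at every design. Theorem~\ref{thm:target} and \eqref{eq:translate} then give the conclusions.

In case (c), number the components so that $\nu_1<\nu_2$ and $\kappa_1<\kappa_2$. It suffices to find one design with $G>0$ for $B=C_2$, and another with $G>0$ for $B=C_1$.

For the first, take two locations at a large distance $r$. Since $C_{\nu,\kappa}(r)\asymp r^{\nu-1/2}e^{-\kappa r}$ as $r\to\infty$, we have $0<C_2(r)<C_1(r)$. So $C_2$ is finer than $C_1$ at this design, and $G>0$ by \eqref{eq:gain}.

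For the second, take $B=C_1$ and choose $j>k_0/\delta_0$ distinct points inside one cube of the unit lattice. If each point is repeated $l$ times, then $B$ has $j$ nonzero eigenvalues, each proportional to $l$. So $\tr(\lambda_*BS_*^{-1})>k_0/\delta_0$ for large $l$. By continuity, this remains true after the repeated points are moved slightly apart. Lemma~\ref{lem:dense} with $n_0=1$ gives $G>0$. \qed

\subsection{Derivation of Remark~\ref{rmk:rhombus}}\label{app:rhombus}

Take the locations $(\pm1,0)$ and $(0,\pm3)$, and let $z=(1,1,-1,-1)^T$. For an isotropic correlation $C$,
\[
z^TCz=4+2C(2)+2C(6)-8C(\sqrt{10}).
\]
Fix $\nu>1$. Let $A$ and $B$ have smoothness $\nu$ and decay rates $\kappa_A$ and $2\kappa_A$. For large $\kappa_A$, the contribution of $A$ at distance $2$ dominates, so $z^T(B-A)z<0$. Fix such a $\kappa_A$.

Now let $\Sigma=C_{\nu,\kappa}$ with $\kappa\to0$. Then $\Sigma_{ij}=1-k\kappa^2|s_i-s_j|^2+o(\kappa^2)$ for some $k>0$. Since $z$ annihilates affine functions, $z^T\Sigma z=o(\kappa^2)$. For a unit vector $u$, the same expansion gives
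\[
u^T\Sigma u\ge\tfrac12\Big(\sum_iu_i\Big)^2+2k\kappa^2\Big|\sum_iu_is_i\Big|^2-o(\kappa^2),
\]
which is at least a constant times $\kappa^2$ when $u\perp z$. So $\Sigma$ has one eigenvalue that is $o(\kappa^2)$, with eigenvector tending to $\pm z/2$, and its other eigenvalues are at least of order $\kappa^2$. Hence $\Sigma^{-1}/\tr(\Sigma^{-1})\to zz^T/4$. For small $\kappa$ we get $\eta<0$, and \eqref{eq:w} gives $w(\Sigma)>p$. By continuity, a small nugget may be added to $\Sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:est}}\label{app:est}

We keep the notation of Appendix~\ref{app:target}. Implied constants depend only on the quantities listed in the theorem. They do not depend on $\delta\le1$, which is taken small at several points below. Put $t=\delta g^2m$. Then
\[
1+q+\log N\le t\le\delta G\le m\le n/\lambda_*,\qquad\sqrt{mt}=\sqrt\delta\,G .
\]
We have $\tr(S_*^{-1}A)=m-G\le m$. So (C1) gives $v\asymp m$ and $|\eta|\lesssim m$ uniformly on $\M$. It also shows that $A$, $B$, $V$ and $\Cov(R)$ are bounded by a constant times $S_*$.

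\paragraph{A fixed covariance.} Write $X_0=P_X\xi$ and $R=P_R\xi$, with $\xi$ standard normal. The matrices $P_X^TW_\Sigma P_X$ and $P_X^TW_\Sigma P_R$ have operator norm $O(1)$ and squared Frobenius norm $O(\tr W_\Sigma V)=O(m)$. The matrix $\Sigma^{-1}-W_\Sigma$ has rank $q$ and lies between $0$ and $LS_*^{-1}$. Replacing $W_\Sigma$ by $\Sigma^{-1}$ therefore changes each trace in this step by $O(q)$ and each Frobenius norm by $O(\sqrt q)$. By \eqref{eq:moments} and \eqref{eq:HW} with $x=4t$,
\begin{equation}\label{eq:E1}
X_0^TW_\Sigma X_0=v+O(\sqrt\delta\,G),\qquad X_0^TW_\Sigma R=-\Delta\mu\eta+O(\sqrt\delta\,G).
\end{equation}

The eigenvalues $e_j$ of $S_*^{1/2}\Sigma^{-1}S_*^{1/2}$ lie in $[1/L,L]$, so
\[
\sum_j(e_j-1)^2\lesssim\sum_j(e_j-1-\log e_j)=\KL .
\]
Hence $P_R^T(W_\Sigma-W_{S_*})P_R$ has operator norm $O(1)$ and squared Frobenius norm $O(\KL+q)$. Applying \eqref{eq:moments} and \eqref{eq:HW} again,
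\begin{equation}\label{eq:E2}
\log\frac{\det\Sigma}{\det S_*}+R^T(W_\Sigma-W_{S_*})R\ \ge\ \KL+\alpha(G-\eta)-O(\sqrt{\KL t}+t)\ \ge\ \alpha(G-\eta)-O(t).
\end{equation}
Each of the three bounds in \eqref{eq:E1} and \eqref{eq:E2} fails with probability at most $2e^{-4t}$.

\paragraph{All covariances.} Impose these bounds at one matrix from each cell. Also impose $X_0^TS_*^{-1}X_0\lesssim n$ and $R^TS_*^{-1}R\lesssim n$, which follow from \eqref{eq:HW} with the same failure probabilities. All the bounds hold outside an event of probability at most $2(3N+2)e^{-4t}\le e^{-t}$. We work on the complement of this event.

If $\Sigma$ and $\Sigma'$ share a cell, then $\Sigma^{-1}-\Sigma'^{-1}$ and $W_\Sigma-W_{\Sigma'}$ lie between $\pm LS_*^{-1}/n$. So $\log\det\Sigma$, $v$, $\eta$ and the three quadratic forms vary by $O(1)$ within a cell, and so does $\ell$. Since $t\ge1$, both \eqref{eq:E1} and the inequality between the outer terms of \eqref{eq:E2} hold for all $\Sigma\in\M$.

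\paragraph{Covariances that fit well.} For small $\delta$, \eqref{eq:E1} gives $X_0^TW_\Sigma X_0\asymp m$. Therefore
\begin{gather}
\hat w(\Sigma)=p+\frac{X_0^TW_\Sigma R}{\Delta\,X_0^TW_\Sigma X_0}=w(\Sigma)+O(\sqrt\delta\,g),\label{eq:what}\\
\ell(\Sigma)=\log\det\Sigma+R^TW_\Sigma R-\frac{(X_0^TW_\Sigma R)^2}{X_0^TW_\Sigma X_0},\qquad
\frac{(X_0^TW_\Sigma R)^2}{X_0^TW_\Sigma X_0}=\frac{\Delta^2\mu^2\eta^2}v+O(\sqrt\delta\,G).\notag
\end{gather}
Also $\ell(S_*)\le\log\det S_*+R^TW_{S_*}R$. Combining these with \eqref{eq:E2} and \eqref{eq:J},
\[
\ell(\Sigma)-\ell(S_*)\ge J-O(\sqrt\delta\,G)\ge\bar\alpha\{(1-p)G-\eta_+\}-O(\sqrt\delta\,G).
\]
Call $\Sigma$ \emph{acceptable} if $\ell(\Sigma)\le\ell(S_*)+\sqrt\delta\,G$. For small $\delta$, every acceptable $\Sigma$ has $\eta\ge(1-p)G/2$. By \eqref{eq:w} and $v\lesssim m$, it then satisfies $0<w(\Sigma)\le p-3\delta_1g$, for a constant $\delta_1\in(0,1-p)$ that does not depend on $\delta$. Decreasing $\delta$ and using \eqref{eq:what}, we obtain
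\[
|\hat w(\Sigma)|\le p-2\delta_1g\qquad\text{for every acceptable }\Sigma .
\]

\paragraph{The three methods of fitting.} The ML estimate of $\Sigma$ is acceptable because $S_*\in\M$. By (C1), $\ell_R-\ell$ varies over $\M$ by at most $2(q+1)\log L=O(\delta G)$. So the REML estimate is acceptable for small $\delta$.

For the Bayesian fit, $\ell\le\ell(S_*)+O(1)$ on the cell containing $S_*$. The posterior probability of the unacceptable matrices is therefore at most
\[
N^2\exp\{-\sqrt\delta\,G/2+O(1+q)\}\le e^{-\sqrt\delta\,G/4}\le\frac4{\sqrt\delta\,G}\le4\sqrt\delta\,g .
\]
The first inequality holds for small $\delta$, and the last uses $\delta gG=t\ge1$. By \eqref{eq:what}, $\hat w(\Sigma)=O(1)$ on $\M$. So the posterior mean has $|\hat w^S|\le p-\delta_1g$ for small $\delta$. This proves (a).

\paragraph{The non-spatial estimate.} Take $\Sigma=I$, so that $\eta=0$ and $v=(a+b)n$. The matrices $P_X^TW_IP_X$ and $P_X^TW_IP_R$ have operator norm $O(\Lambda)$ and squared Frobenius norm $O(n\Lambda)$. Replacing $W_I$ by $I$ changes their traces by $O(q\Lambda)$. Apply \eqref{eq:HW} with $x=\delta g^2n/\Lambda\ge q$. With probability at least $1-4e^{-x}$,
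\[
X_0^TW_IX_0=(a+b)n+O(\sqrt\delta\,gn),\qquad X_0^TW_IR=O(\sqrt\delta\,gn).
\]
For small $\delta$ this gives $|\hat w^{NS}-p|<\delta_1g<1-p$. Together with (a), it proves (b).

Finally, by \eqref{eq:translate}, the absolute error of an estimate with weight $w$ is $|b_0||w|$ if $B=C_u$, and $|b_0||1-w|$ if $B=C_c$. This gives the last assertion. \qed

\subsection{Proof of Corollary~\ref{cor:designs}}\label{app:designs}

The map $(\nu,\kappa)\mapsto f_{\nu,\kappa}$ is Lipschitz into $L^1$ on compact sets. So the entries of $\Sigma$ are Lipschitz in the parameters, uniformly over designs, and $\|\Sigma-\Sigma'\|$ is at most a constant times $n$ times the distance between the parameters. The eigenvalues of matrices in $\M$ are bounded away from zero. Cutting the box into congruent pieces whose diameter is a small multiple of $n^{-2}$ gives (C2) with $N=O(n^8)$. Each cell has prior probability at least a constant times $1/N$, which exceeds $N^{-2}$ for large $n$.

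Consider expanding designs. By Lemma~\ref{lem:matern}, all the correlations involved are bounded entrywise by a single Mat\'ern correlation, which decays exponentially. Their row sums, and hence their norms, are bounded. This gives (C1) and $\Lambda=O(1)$. Every term of the sum in \eqref{eq:gain} is positive, and the terms with distance in $[r_0,r_1]$ are bounded away from zero. Hence $n\lesssim G\le m\lesssim n$, so $g\asymp1$ and $m\asymp n$. Both parts of Theorem~\ref{thm:est} apply for large $n$, with exponents of order $n$.

Consider dense designs. By \eqref{eq:spec}, the ratio $f_{\nu_B,\kappa}/f_B$ is bounded above and below on the box, and $f_A/f_B$ is bounded above. This gives (C1). Lemma~\ref{lem:dense} gives $g\ge\delta_0-k_0n_0/(\lambda_*m)\ge\delta_0/2$ for large $n$. Since $m/\log n\to\infty$, part (a) of Theorem~\ref{thm:est} applies. Since $B$ is finer than $A$, we have $\Lambda=\|A\|$, so part (b) applies when $\|A\|/n\to0$. \qed

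\end{document}
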